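\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Spec}{Spec}

\title{The Stein property of non-Archimedean Teichm\"uller space and its higher rank analogues}
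\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Gerritzen's non-Archimedean Teichm\"uller space, which parametrizes marked Schottky groups on $g$ generators, is a Stein space for every $g\geq 2$. This is the two-dimensional case of a general theorem: in any family of $n$-dimensional representations of a free group over a Stein base, and in the character variety, the Anosov representations form a Stein open subspace. The ground field may have any characteristic, and the affinoid exhaustion is explicit. The proof rests on a tropical finiteness theorem, which extends to all dimensions the fact that Lipschitz distances in Outer space are computed by finitely many loops.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix $g\geq 2$ and let $F$ be the free group on $a_1,\ldots,a_g$. Over the complex numbers, the conjugacy classes of marked Schottky groups $F\to\PGL_2$ form a domain of holomorphy of dimension $3g-3$ (see \cite{Hej75}).

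Now let $K$ be a field that is complete for a non-trivial non-Archimedean absolute value. Schottky groups over $K$ uniformize the totally degenerate curves \cite{Mum72}. Gerritzen \cite{Ger81,Ger82} constructed their moduli space $T_g$, the \emph{non-Archimedean Teichm\"uller space}, together with a period map to a non-Archimedean Siegel half-space. We refer to \cite{Her87} for other discontinuous groups, and to \cite{PT22} for the construction as a Berkovich space. The Siegel half-space is a tube over a convex cone, and hence Stein. The corresponding question for $T_g$ goes back to \cite{Ger82}:

\begin{quotation}
\emph{Is non-Archimedean Teichm\"uller space a Stein space?}
\end{quotation}

For $T_g$ the convex cone is replaced by the Outer space of Culler and Vogtmann \cite{CV86}, which is a branched polyhedral complex. The task is to find large pieces of it whose preimages are affinoid.

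\subsection*{Teichm\"uller space}
The multipliers and fixed points of the generators identify $T_g$ with an open subset of $Y^{an}$, where $Y=\mathbb{G}_m^g\times M_{0,2g}$. The affine variety $Y$ carries a tautological representation $\rho\colon F\to\GL_2(K[Y])$ (see Section \ref{sec_schottky}).

\begin{maintheorem}\label{thm_A}
For every $g\geq 2$ the space $T_g$ is Stein. The functions $\tr\rho(\gamma)$ with $\gamma\neq 1$ are invertible on $T_g$, and the $K[Y]$-algebra generated by their inverses is dense in $\calO(T_g)$.
\end{maintheorem}

The group $\Out(F)$ acts on $T_g$ by changing the marking, and the quotient parametrizes Mumford curves of genus $g$. Theorem \ref{thm_A} reduces its coherent cohomology to group cohomology.

\begin{maincorollary}\label{cor_B}
For every $\Out(F)$-equivariant coherent sheaf $\calF$ on $T_g$ and all $i\geq0$ we have
\[
H^i\big([T_g/\Out(F)],\calF\big)\simeq H^i\big(\Out(F),\calF(T_g)\big)\ .
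\]
If $K$ has characteristic zero, these groups vanish for $i>2g-3$.
\end{maincorollary}

\subsection*{Higher rank}
Let $n\geq 2$ and let $L$ be a complete extension of $K$. For a matrix $A$ over $L$, write $\norm{A}$ for the largest absolute value of an entry. For $A\in\GL_n(L)$, order the eigenvalues so that $|\lambda_1|\geq\cdots\geq|\lambda_n|$, and set
\[
\kappa(A)=\frac{\norm{\wedge^2A}}{\norm{A}^2}\qquad\text{and}\qquad\theta(A)=\frac{|\lambda_2|}{|\lambda_1|}\ .
\]
Both numbers lie in $(0,1]$. The first is the ratio of the second singular value of $A$ to the largest one. Denote by $|\gamma|$ the word length of $\gamma\in F$, and by $|\gamma|_c$ the length of its cyclic reduction.

A representation $\rho\colon F\to\GL_n(L)$ is \emph{Anosov} if there are $C>0$ and $0<r<1$ such that
\[
\kappa(\rho(\gamma))\leq Cr^{|\gamma|}\qquad\text{for all }\gamma\in F\ .
\]
Over $\R$ this is the characterization of projective Anosov representations given in \cite{KLP18,BPS19}. For $n=2$ it describes the marked Schottky groups.

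\begin{maintheorem}\label{thm_C}
Let $S$ be one of the following:
\begin{enumerate}[(i)]
\item a Stein space over $K$ with a representation $\rho\colon F\to\GL_n(\calO(S))$, or
\item the analytification of the character variety $\Char_n=\Spec K[\GL_n^g]^{\GL_n}$.
\end{enumerate}
Then the points of $S$ that correspond to Anosov representations form an open subspace, and this subspace is Stein.
\end{maintheorem}

\subsection*{Tropical finiteness}
The exhaustion in Theorem \ref{thm_C} is given by sublevel sets of
\[
\Theta(\rho)=\sup_{\gamma\neq 1}\ \theta(\rho(\gamma))^{1/|\gamma|_c}\ .
\]
For a non-empty finite set $\Phi\subseteq F\setminus\{1\}$, let $\Theta_\Phi$ be the corresponding maximum over $\Phi$. A sublevel set of $\Theta$ is defined by infinitely many inequalities. We show that finitely many are enough.

\begin{maintheorem}\label{thm_D}
Let $W$ be a $K$-affinoid space with a representation $\rho\colon F\to\GL_n(\calO(W))$, and let $0<r<1$. Then there is a finite set $\Phi\subseteq F\setminus\{1\}$ such that
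\[
\min\{\Theta(\rho_x),r\}=\min\{\Theta_\Phi(\rho_x),r\}\qquad\text{for all }x\in W\ .
\]
\end{maintheorem}

For a Schottky group, $-\log\theta(\rho(\gamma))$ is the length of the loop $\gamma$ in the associated marked metric graph. In that case the supremum is attained by White's theorem on the Lipschitz metric of Outer space (see \cite{FM11}). For $n\geq3$ we replace the metric graph by a weighted graph of subwords.

\subsection*{Complements and remarks}
\begin{enumerate}[1.]
\item Applied to $\wedge^k\rho$, Theorem \ref{thm_C}(i) treats a gap between the $k$-th and the $(k+1)$-st singular value. Since the base may be any Stein space, we can iterate and impose any set of gaps. It also applies to non-elementary finitely generated virtually free groups, because the Anosov condition can be tested on a subgroup of finite index.

\item Several ingredients have Archimedean ancestors. Lemma \ref{lem_minor} is an exact ultrametric form of the avalanche principle of Goldstein and Schlag \cite{GS01}. Proposition \ref{prop_eigen} is the analogue of a theorem of Kassel and Potrie \cite{KP22}. Its proof uses the idea of Abels, Margulis, and Soifer \cite{AMS95} of correcting a group element by one of finitely many others, and the passage to the semisimplification from \cite{GGKW17}. Lemma \ref{lem_jsr} is known (see \cite{Bre22}); its analogue over $\R$ is false \cite{BM02}.

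\item Our account of \cite{Ger81,Ger82,Her87} is from memory. In particular, we could not check whether \cite{Her87} overlaps with Theorem \ref{thm_A}. We know of no earlier form of Theorems \ref{thm_C} and \ref{thm_D} for $n\geq 3$.
\end{enumerate}

\section{Stein spaces and eigenvalues}

In this section we fix our terminology and collect two facts about eigenvalues. Analytic spaces are good separated Berkovich spaces over $K$ (see \cite{Ber90}).

\subsection{Stein spaces}

\begin{definition}
An analytic space $X$ is \emph{Stein} if it is the union of strictly affinoid domains $X_1\subseteq X_2\subseteq\cdots$ such that each $X_m$ is a Weierstrass domain in $X_{m+1}$ and is contained in the relative interior $\Int(X_{m+1}/K)$.
\end{definition}

We refer to \cite{MP21} for a comparison with other definitions. Analytifications of affine schemes of finite type are Stein, as are punctured open discs and finite products of Stein spaces. By \cite{Kie67}, a coherent sheaf on a Stein space has no higher cohomology.

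A Stein space $X$ has no boundary. Therefore, for every affinoid domain $V\subseteq X$, the set $\Int(V/K)$ is the topological interior of $V$ in $X$ (see \cite[Sections 2.5 and 3.1]{Ber90}).

\subsection{Eigenvalues}
For a square matrix $A$, put $c_j(A)=\tr\wedge^jA$ and let $\Lambda(A)=|\lambda_1|$ be its spectral radius. By the theory of Newton polygons, the absolute values of the eigenvalues depend continuously on the numbers $|c_j(A)|$. The formula $\Lambda(A)=\lim_k\norm{A^k}^{1/k}$, applied to $A$ and to $\wedge^2A$, gives
\begin{equation}\label{eq_limit}
\theta(A)=\frac{\Lambda(\wedge^2A)}{\Lambda(A)^2}=\lim_{k\to\infty}\kappa(A^k)^{1/k}\qquad\text{for }A\in\GL_n(L)\ .
\end{equation}

\begin{lemma}\label{lem_newton}
Let $A\in\GL_n(L)$ and $0<t<1$. Then $\theta(A)\leq t$ if and only if
\[
|c_j(A)|\leq t^{j-1}|c_1(A)|^j\qquad\text{for }j=2,\ldots,n\ .
\]
In this case $|c_1(A)|=\Lambda(A)\neq 0$.
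\end{lemma}

\begin{proof}
If $\theta(A)\leq t$, then $|c_1|=|\lambda_1|$ and $|c_j|\leq|\lambda_1||\lambda_2|^{j-1}$, which gives the inequalities.

Conversely, assume the inequalities. Since $c_n\neq0$, we have $c_1\neq 0$, and we may scale $A$ so that $c_1=1$. The characteristic polynomial is then integral, with reduction $z^{n-1}(z-1)$. So $|\lambda_1|=1$ and $|\lambda_2|<1$. If $t<|z|<1$, the term $z^{n-1}$ is strictly larger than all other terms of the characteristic polynomial, so $z$ is not a root. Thus $|\lambda_2|\leq t$.
\end{proof}

The next lemma is the finiteness property of the ultrametric joint spectral radius, for which Breuillard \cite{Bre22} gives an explicit bound. We include a short proof of the form we need.

\begin{lemma}\label{lem_jsr}
For all $d,s\geq 1$ there is an integer $\ell=\ell(d,s)$ with the following property. Let $B_1,\ldots,B_s$ be $d\times d$ matrices over a non-Archimedean field. For a non-empty word $w$ in $1,\ldots,s$, let $B_w$ be the corresponding product. Then $\sup_w\Lambda(B_w)^{1/|w|}$ is attained by a word of length at most $\ell$.
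\end{lemma}

\begin{proof}
Let $X_1,\ldots,X_s$ be generic matrices. Their ring of invariants under simultaneous conjugation by the group scheme $\GL_d$ over $\Z$ is generated by the elements $c_j(X_w)$ \cite{Don92}, and it is finitely generated \cite{Ses77}. So there is an $\ell$ such that every $c_j(X_w)$ is an integer polynomial in the $c_i(X_v)$ with $|v|\leq\ell$. By homogeneity we may assume that each monomial has degree $j|w|$ in the matrix entries.

Suppose that $\Lambda(B_v)\leq t^{|v|}$ whenever $|v|\leq\ell$. Then $|c_i(B_v)|\leq t^{i|v|}$ for these $v$. The ultrametric inequality gives $|c_j(B_w)|\leq t^{j|w|}$ for all $j$ and $w$. Hence $\Lambda(B_w)\leq t^{|w|}$.
\end{proof}

\section{Anosov representations}

In this section we study a single representation $\rho\colon F\to\GL_n(L)$. We characterize the Anosov property first by finitely many strict inequalities, and then by eigenvalues. The property is unchanged by extending $L$. It is also unchanged by conjugating $\rho$, since conjugation distorts $\kappa$ by a bounded factor.

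A \emph{letter} is one of the elements $a_i^{\pm1}$. We identify elements of $F$ with reduced words, and we abbreviate $\norm{w}=\norm{\rho(w)}$ and $\kappa(w)=\kappa(\rho(w))$.

\subsection{Norms of products}

\begin{lemma}\label{lem_minor}
Let $P$, $B$, and $Q$ be $n\times n$ matrices with $\norm{PB}\,\norm{BQ}>\norm{P}\,\norm{\wedge^2B}\,\norm{Q}$. Then
\[
\norm{PBQ}\,\norm{B}=\norm{PB}\,\norm{BQ}\ .
\]
\end{lemma}

\begin{proof}
For row vectors $x,x'$ and column vectors $y,y'$, the Cauchy--Binet formula gives
\[
(xBy)(x'By')-(xBy')(x'By)=(x\wedge x')(\wedge^2B)(y\wedge y')\ .
\]
Let $x$ run through the rows of $P$, let $y$ run through the columns of $Q$, and let $x'$ and $y'$ run through the standard basis vectors. The largest absolute value of the first product is $\norm{PBQ}\norm{B}$, and that of the second is $\norm{PB}\norm{BQ}$. Their difference has absolute value at most $\norm{P}\norm{\wedge^2B}\norm{Q}$, which is less than the second maximum. So the two maxima agree.
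\end{proof}

\begin{lemma}\label{lem_local}
Let $M$ be an upper bound for the norms of all letters, and let $N,m\geq1$. Suppose that $\kappa(w)<M^{-4}$ whenever $N\leq|w|<m$.
\begin{enumerate}[(i)]
\item Let $wb$ be a reduced word of length at most $m$, where $b$ is a letter and $|w|\geq N$. Then $\norm{wb}/\norm{w}$ depends only on $b$ and on the last $N$ letters of $w$.
\item If the concatenation $uv$ is reduced and has length at most $m$, then
\[
\norm{uv}\geq M^{-2N}\norm{u}\,\norm{v}\qquad\text{and}\qquad\kappa(uv)\leq M^{4N}\kappa(u)\kappa(v)\ .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The inverse of a letter is a letter, so multiplication by a letter changes norms by a factor between $M^{-1}$ and $M$.

For (i), suppose that $|w|>N$ and write $w=aw'$ with $a$ a letter. Then
\[
\norm{aw'}\,\norm{w'b}\geq M^{-2}\norm{w'}^2>M^2\norm{\wedge^2\rho(w')}\geq\norm{a}\,\norm{\wedge^2\rho(w')}\,\norm{b}\ .
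\]
Lemma \ref{lem_minor} gives $\norm{wb}/\norm{w}=\norm{w'b}/\norm{w'}$. We repeat this until only $N$ letters of $w$ remain.

For (ii), let $u'$ consist of the last $N$ letters of $u$, or put $u'=u$ if $|u|<N$. Appending the letters of $v$ one at a time and using (i), we find
\[
\frac{\norm{uv}}{\norm{u}}=\frac{\norm{u'v}}{\norm{u'}}\geq M^{-2N}\norm{v}\ .
\]
The second inequality follows, because $\norm{\wedge^2\rho(uv)}\leq\norm{\wedge^2\rho(u)}\,\norm{\wedge^2\rho(v)}$.
\end{proof}

\subsection{A finite criterion}

\begin{definition}\label{def_type}
Let $M>1$ be real and let $T\geq N\geq 1$ be integers. We say that $\rho$ has \emph{type $(M,N,T)$} if
\begin{enumerate}[(a)]
\item $\norm{a}<M$ for every letter $a$;
\item $\kappa(w)<M^{-4}$ whenever $N\leq|w|\leq T$; and
\item $\kappa(w)<M^{-4N-4}$ whenever $|w|=T$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop_type}
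The representation $\rho$ is Anosov if and only if it has some type $(M,N,T)$. In this case $\kappa(w)<M^{-4}$ whenever $|w|\geq N$, and
\[
\kappa(w)\leq M^{-4\lfloor|w|/T\rfloor}\qquad\text{for all }w\in F\ .
\]
\end{proposition}

\begin{proof}
If $\rho$ is Anosov, we choose first $M$, then $N$, and then $T$ sufficiently large.

Conversely, suppose that $\rho$ has type $(M,N,T)$. We prove by induction on $m=|w|\geq N$ that $\kappa(w)<M^{-4}$. For $m\leq T$ this is (b). For $m\geq T$, write $w=uv$ as a reduced word with $|v|=T$. The induction hypothesis allows us to apply Lemma \ref{lem_local}(ii), and together with (c) we obtain
\[
\kappa(w)\leq M^{4N}\kappa(u)\kappa(v)<M^{-4}\kappa(u)\leq M^{-4}\ .
\]
This completes the induction. Iterating the inequality $\kappa(w)<M^{-4}\kappa(u)$ gives the exponential bound.
\end{proof}

\subsection{From eigenvalues to singular values}
In positive characteristic the exterior square of a semisimple representation need not be semisimple. The following lemma deals with this.

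\begin{lemma}\label{lem_cartan}
Suppose that $L$ is algebraically closed and that $\rho$ is semisimple. Let $\tau_1,\ldots,\tau_k$ be the composition factors of $\wedge^2\rho$, each written in a fixed basis. Then there is a $C>0$ such that
\[
\norm{\wedge^2\rho(\gamma)}\leq C\max_i\norm{\tau_i(\gamma)}\qquad\text{for all }\gamma\in F\ .
\]
\end{lemma}

\begin{proof}
Let $H$ be the Zariski closure of $\rho(F)$. It has a faithful semisimple representation, so its identity component $H^0$ is reductive. Choose a split reductive model of $H^0$ over the valuation ring $L^\circ$, with split maximal torus $D$. The Cartan decomposition states that
\[
H^0(L)=H^0(L^\circ)\,D(L)\,H^0(L^\circ)\ ;
\]
see \cite[\S7]{BT72}, where the valuation need not be discrete. The group $H^0(L^\circ)$ is bounded in every algebraic representation, and $H^0(L)$ has finite index in $H(L)$. So we can associate to each $h\in H(L)$ an element $t_h\in D(L)$ with the following property. For every algebraic representation $\tau$ of $H$, the ratio of $\norm{\tau(h)}$ to
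\[
\max\big\{|\chi(t_h)|\ \big|\ \chi\text{ is a weight of }\tau\big\}
\]
is bounded above and below by positive constants that depend only on $\tau$.

By Zariski density, the $\tau_i$ are also the composition factors of $\wedge^2L^n$ as a representation of $H$. Every weight of $\wedge^2L^n$ is therefore a weight of some $\tau_i$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem_correct}
Suppose that $L$ is algebraically closed, and let $\tau\colon F\to\GL_d(L)$ be irreducible. There are a finite set $E\subseteq F$ and a $C>0$ such that for every $\gamma\neq1$ there is an $f\in E$ with
\[
|\gamma f|_c\geq|\gamma|\qquad\text{and}\qquad\norm{\tau(\gamma)}\leq C\,\Lambda(\tau(\gamma f))\ .
\]
\end{lemma}

\begin{proof}
For letters $a$ and $b$, let $F_{a,b}$ be the set of non-empty reduced words that do not begin with $a^{-1}$ and do not end with $b^{-1}$. If $\gamma$ ends with $a$ and begins with $b$, then the concatenation $\gamma f$ is cyclically reduced for all $f\in F_{a,b}$.

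We claim that $\tau(F_{a,b})$ spans the matrix algebra $M_d(L)$. Since $g\geq 2$, there are letters $s\neq a^{-1}$ and $t\neq b^{-1}$ with $t\neq s^{\pm1}$. For any $\eta\in F$ there is an $i_0$ such that $s^i\eta t^j\in F_{a,b}$ for all $i,j\geq i_0$. By the Cayley--Hamilton theorem, the identity is a linear combination of the matrices $\tau(s)^i$ with $i\geq i_0$, and likewise for $t$. So $\tau(\eta)$ lies in the span of $\tau(F_{a,b})$. The claim now follows from Burnside's theorem.

Choose a finite set $E_{a,b}\subseteq F_{a,b}$ whose image is a basis of $M_d(L)$. As the trace pairing is non-degenerate, there is a $C>0$ with
\[
\norm{A}\leq C\max_{f\in E_{a,b}}|\tr(A\tau(f))|\leq C\max_{f\in E_{a,b}}\Lambda(A\tau(f))
\]
for all $A\in M_d(L)$ and all $a,b$. We take $E$ to be the union of the sets $E_{a,b}$.
\end{proof}

\begin{proposition}\label{prop_eigen}
The representation $\rho$ is Anosov if and only if $\Theta(\rho)<1$.
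\end{proposition}

\begin{proof}
If $\kappa(w)\leq Cr^{|w|}$ for all $w$, then \eqref{eq_limit} gives $\theta(\rho(\gamma))\leq r^{|\gamma|}$ for every cyclically reduced $\gamma$. So $\Theta(\rho)\leq r$.

Conversely, suppose that $r=\Theta(\rho)<1$. We may assume that $L$ is algebraically closed.

First let $\rho$ be semisimple. We apply Lemma \ref{lem_correct} to each composition factor in Lemma \ref{lem_cartan}. This gives a finite set $E$ and a constant $C$ such that every $\gamma\neq1$ admits an $f\in E$ with $|\gamma f|_c\geq|\gamma|$ and
\[
\norm{\wedge^2\rho(\gamma)}\leq C\,\Lambda\big(\wedge^2\rho(\gamma f)\big)\leq Cr^{|\gamma|}\Lambda\big(\rho(\gamma f)\big)^2\leq Cr^{|\gamma|}\norm{\gamma}^2\norm{f}^2\ .
\]
Since $E$ is finite, $\rho$ is Anosov.

In general, write $\rho$ in block triangular form with irreducible diagonal blocks, and let $\rho'$ be its block diagonal part. Then $\Theta(\rho')=\Theta(\rho)$. By the first case and Proposition \ref{prop_type}, the representation $\rho'$ has some type $(M,N,T)$. Conjugating $\rho$ by diagonal matrices, we can make the off-diagonal blocks of all letters arbitrarily small. Definition \ref{def_type} consists of finitely many strict inequalities between continuous functions of the entries. So some conjugate of $\rho$ has type $(M,N,T)$, and $\rho$ is Anosov.
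\end{proof}

\section{Tropicalization}

In this section we express the spectral radii of an Anosov representation through closed paths in a finite graph, and we deduce Theorem \ref{thm_D}.

\subsection{Graphs of subwords}
For $N\geq 1$, let $G_N$ be the following finite directed graph. Its vertices are the reduced words of length $N$. Its edges are the reduced words $e=b_0\cdots b_N$ of length $N+1$. Such an edge runs from $b_0\cdots b_{N-1}$ to $b_1\cdots b_N$, and we give it the label $b(e)=b_N$.

The labels along a closed path of length $m$ spell a cyclically reduced word of length $m$. Conversely, every cyclically reduced word $\gamma\neq1$ is spelled by a closed path, which we read off from the periodic word $\cdots\gamma\gamma\gamma\cdots$.

Given a representation $\rho$, we assign to the edge $e=b_0\cdots b_N$ the weight
\[
\mu(e)=\frac{\norm{b_0\cdots b_N}}{\norm{b_0\cdots b_{N-1}}}\in|L^\times|\ .
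\]

\begin{lemma}\label{lem_length}
Suppose that $\rho$ has type $(M,N,T)$. If the closed path $e_1\cdots e_m$ in $G_N$ spells $\gamma$, then
\[
\Lambda(\rho(\gamma))=\mu(e_1)\cdots\mu(e_m)\ .
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop_type}, Lemma \ref{lem_local}(i) applies to words of any length. So for $km\geq N$ we have $\norm{\gamma^{k+1}}/\norm{\gamma^k}=\mu(e_1)\cdots\mu(e_m)$. Now use $\Lambda(\rho(\gamma))=\lim_k\norm{\gamma^k}^{1/k}$.
\end{proof}

\subsection{Finitely many words suffice}

\begin{proposition}\label{prop_finite}
For every $N\geq1$ there is a finite set $\Phi_N\subseteq F\setminus\{1\}$, depending only on $g$, $n$, and $N$, such that $\Theta(\rho)=\Theta_{\Phi_N}(\rho)$ for every representation $\rho$ of type $(M,N,T)$.
\end{proposition}

\begin{proof}
For each edge $e$ of $G_N$, choose $z_e\in L^\times$ with $|z_e|=\mu(e)$. Consider block matrices whose rows and columns of blocks are indexed by the vertices of $G_N$, with blocks of size $\binom n2$. If $e$ runs from $u$ to $v$, let $B_e$ be the matrix whose only non-zero block is
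\[
z_e^{-2}\cdot\wedge^2\rho(b(e))\ ,
\]
in position $(u,v)$.

A product $B_{e_1}\cdots B_{e_m}$ is nilpotent unless $e_1\cdots e_m$ is a closed path. If it is a closed path spelling $\gamma$, then the product has a single non-zero block, which lies on the diagonal. By Lemma \ref{lem_length},
\[
\Lambda(B_{e_1}\cdots B_{e_m})=\frac{\Lambda(\wedge^2\rho(\gamma))}{\mu(e_1)^2\cdots\mu(e_m)^2}=\theta(\rho(\gamma))\ .
\]
Therefore $\Theta(\rho)$ is the supremum of $\Lambda(B_{e_1}\cdots B_{e_m})^{1/m}$ over all non-empty sequences of edges.

By Lemma \ref{lem_jsr}, this supremum is attained with $m\leq\ell$, where $\ell$ depends only on the number and size of the matrices $B_e$. Since the supremum is positive, it is attained by a closed path. We take $\Phi_N$ to be the set of non-trivial words of length at most $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_D}]
We regard $\Theta$ and $\Theta_\Phi$ as functions on the compact space $W$. Each $\Theta_\Phi$ is continuous, and $\Theta=\sup_\Phi\Theta_\Phi$. So $Z=\{\Theta\leq r\}$ is compact.

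By Propositions \ref{prop_eigen} and \ref{prop_type}, the representation at each point of $Z$ has some type. Having a given type is an open condition on $W$. We cover $Z$ by finitely many of these open sets and call their union $U$. By Proposition \ref{prop_finite}, there is a finite set $\Phi'$ with $\Theta=\Theta_{\Phi'}$ on $U$.

The compact set $W\setminus U$ is covered by the open sets $\{\Theta_\Phi>r\}$. So there is a finite set $\Phi''$ with $\Theta_{\Phi''}>r$ on $W\setminus U$.

Put $\Phi=\Phi'\cup\Phi''$. On $U$ we have $\Theta=\Theta_\Phi$, and on $W\setminus U$ both functions exceed $r$.
\end{proof}

\section{Affinoid exhaustions}

In this section we prove Theorem \ref{thm_C} and then specialize it to Schottky groups.

\subsection{Character varieties}
The points of $\Char_n$ over an algebraically closed field correspond to isomorphism classes of semisimple representations. The coefficients $c_j(\rho(\gamma))$ are regular functions on $\Char_n$, so $\Theta$ is a function on $\Char_n^{an}$. As there is no universal representation over $\Char_n$, we need bounded lifts.

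\begin{lemma}\label{lem_lift}
For every affinoid domain $W\subseteq\Char_n^{an}$ there is an affinoid domain $W'\subseteq(\GL_n^g)^{an}$ that maps onto $W$. In particular, the conclusion of Theorem \ref{thm_D} holds on $W$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem_jsr} to the images of the $2g$ letters. Since $W$ is compact, we obtain a $c\in K^\times$ such that $\Lambda(\rho(\gamma))\leq|c|^{|\gamma|}$ for all $\gamma\in F$ and all representations $\rho$ lying over $W$.

Every point of $W$ comes from a semisimple representation $\rho$ over a complete algebraically closed field $L$. We claim that, after conjugation, $\norm{\rho(a)}\leq2|c|$ for all letters $a$. It is enough to treat irreducible $\rho$.

Let $\mathcal{A}$ be the $L^\circ$-algebra generated by the matrices $c^{-1}\rho(a)$. The traces of its elements lie in $L^\circ$. By Burnside's theorem it contains a basis of the full matrix algebra. So $\mathcal{A}$ is bounded, by non-degeneracy of the trace pairing. Hence
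\[
|v|'=\sup_{A\in\mathcal{A}}\norm{Av}
\]
is an ultrametric norm for which each $\rho(a)$ has operator norm at most $|c|$. The value group of $L$ is dense, so there is a basis in which $|\cdot|'$ lies between the maximum norm and twice the maximum norm (see \cite[Section 2.6.2]{BGR84}). This proves the claim.

Now choose $R\in|K^\times|$ with $R\geq 2|c|$. We take $W'$ to be the preimage of $W$ in the affinoid domain defined by $\norm{\rho(a)}\leq R$ for all letters $a$.
\end{proof}

\subsection{The Anosov locus}

\begin{proof}[Proof of Theorem \ref{thm_C}]
Let $W_1\subseteq W_2\subseteq\cdots$ be a Stein exhaustion of $S$. Choose a strictly increasing sequence $r_m$ in $\sqrt{|K^\times|}$ that converges to $1$. By Theorem \ref{thm_D} in case (i), and by Lemma \ref{lem_lift} in case (ii), there are finite sets $\Psi_m\subseteq F\setminus\{1\}$ with
\begin{equation}\label{eq_min}
\min\{\Theta,r_{m+1}\}=\min\{\Theta_{\Psi_m},r_{m+1}\}\qquad\text{on }W_m\ .
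\end{equation}
Since $\Theta\leq1$, it follows that $\Theta$ is a locally uniform limit of continuous functions, and so it is continuous. By Proposition \ref{prop_eigen}, the Anosov locus is the open set $X=\{\Theta<1\}$. It is the increasing union of the sets
\[
X_m=\big\{x\in W_m\ \big|\ \Theta(x)\leq r_m\big\}\ .
\]
We show that they form a Stein exhaustion. Write $c_j(\gamma)=c_j(\rho(\gamma))\in\calO(S)$.

By \eqref{eq_min} and Lemma \ref{lem_newton}, the set $X_m$ is defined in $W_m$ by the finitely many inequalities
\begin{equation}\label{eq_rational}
\big|c_j(\gamma)\,c_1(\gamma)^{n-j}\big|\leq r_m^{(j-1)|\gamma|_c}\,\big|c_1(\gamma)^n\big|\qquad\text{for }\gamma\in\Psi_m\text{ and }2\leq j\leq n\ .
\end{equation}
Indeed, $c_n(\gamma)$ is a unit, so the inequality for $j=n$ forces $c_1(\gamma)\neq0$. For the same reason, the functions that occur in \eqref{eq_rational} for a fixed $\gamma$ have no common zero. Thus $X_m$ is a finite intersection of rational domains with radii in $\sqrt{|K^\times|}$, and so it is strictly affinoid.

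By Lemma \ref{lem_newton}, the functions $c_1(\gamma)$ with $\gamma\neq 1$ do not vanish anywhere on $X$. In particular, they are units on $X_{m+1}$. So on $X_{m+1}$ the conditions \eqref{eq_rational} are bounds for the analytic functions $c_j(\gamma)/c_1(\gamma)^j$. As $W_m$ is a Weierstrass domain in $W_{m+1}$, it follows that $X_m$ is a Weierstrass domain in $X_{m+1}$.

Finally, we have
\[
X_m\subseteq\Int(W_{m+1}/K)\cap\{\Theta<r_{m+1}\}\subseteq X_{m+1}\ ,
\]
and the set in the middle is open in $S$. Since $S$ has no boundary, this gives $X_m\subseteq\Int(X_{m+1}/K)$.
\end{proof}

\subsection{Schottky groups}\label{sec_schottky}
Let $L$ be a complete algebraically closed extension of $K$. The group $\PGL_2(L)$ acts by isometries on the $\R$-tree of closed discs of positive radius in $L$. Let $o$ be the unit disc. For $A\in\GL_2(L)$ we have
\[
d(o,Ao)=\log\frac{\norm{A}^2}{|\det A|}=-\log\kappa(A)\ .
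\]
We use the standard description of Schottky groups by their action on this tree (see \cite[Chapter I]{GvdP80}). A homomorphism $F\to\PGL_2(L)$ is a \emph{marked Schottky group} if $F$ acts freely, with compact quotient, on an invariant locally finite simplicial subtree.

\begin{lemma}\label{lem_schottky}
A representation $\rho\colon F\to\GL_2(L)$ is Anosov if and only if it induces a marked Schottky group.
\end{lemma}

\begin{proof}
The Anosov condition says that $d(o,\gamma o)$ grows at least linearly in $|\gamma|$. For a Schottky group this holds by the \v{S}varc--Milnor lemma.

Conversely, assume linear growth. Then every bounded set meets only finitely many of the segments $[\gamma o,\gamma a_io]$. Their union is therefore a locally finite simplicial tree, on which $F$ acts with compact quotient and finite stabilizers. The action is free, since $F$ is torsion-free.
\end{proof}

Let $q_1,\ldots,q_g$ be the coordinates on $\mathbb{G}_m^g$. We view $M_{0,2g}$ as the affine variety of pairwise distinct points $\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g$ of $\mathbb{P}^1$ with $(\alpha_1,\beta_1,\alpha_2)=(0,\infty,1)$. On $Y=\mathbb{G}_m^g\times M_{0,2g}$, define $\rho(a_i)$ to be the matrix with eigenvalue $1$ on the line $\alpha_i$ and eigenvalue $q_i$ on the line $\beta_i$.

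The generators of a marked Schottky group are hyperbolic and have pairwise distinct fixed points. So the group is conjugate to exactly one member of this family with all $|q_i|<1$. In these coordinates (see \cite{Ger81,PT22}), we have
\[
T_g=\big\{x\in Y^{an}\ \big|\ |q_i(x)|<1\text{ for all }i\text{, and }\rho_x\text{ induces a marked Schottky group}\big\}\ .
\]

\begin{proof}[Proof of Theorem \ref{thm_A}]
The open subspace $S\subseteq Y^{an}$ on which all $|q_i|<1$ is a product of $M_{0,2g}^{an}$ with punctured open discs, so it is Stein. By Lemma \ref{lem_schottky}, its Anosov locus is $T_g$. Hence $T_g$ is Stein, by Theorem \ref{thm_C}. The traces of non-trivial elements are units by Lemma \ref{lem_newton}.

For the density statement, we exhaust $S$ by affinoid domains $W_m$ that are defined by bounding a finite set of generators of $K[Y]$ containing the $q_i^{\pm1}$. Then $K[Y]$ is dense in $\calO(W_m)$. By \eqref{eq_rational}, the algebra generated over $K[Y]$ by the inverses of the traces is dense in every $\calO(X_m)$. So it is dense in $\calO(T_g)=\varprojlim_m\calO(X_m)$.
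\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_B}]
Consider the spectral sequence
\[
H^p\big(\Out(F),H^q(T_g,\calF)\big)\Longrightarrow H^{p+q}\big([T_g/\Out(F)],\calF\big)\ .
\]
By Theorem \ref{thm_A} and \cite{Kie67}, the terms with $q>0$ vanish. This gives the isomorphism.

By \cite{CV86}, the group $\Out(F)$ has a subgroup of finite index whose cohomological dimension is $2g-3$. If $K$ has characteristic zero, restriction to this subgroup is injective on cohomology with coefficients in $\calF(T_g)$. The vanishing for $i>2g-3$ follows.
\end{proof}

\end{document}
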